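\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ID}{{\mathbb D}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Bohr inequality in Hardy spaces]{Bohr inequality for symmetric functions in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30A10, 30H10; Secondary 30B10}
\keywords{Bohr's inequality, $p$-symmetric functions, Hardy spaces, majorant series, dual extremal problems}

\begin{abstract}
We find the Bohr radius of the $p$--symmetric functions in the unit ball of $H^q$ for every $p\in\mathbb N$ and every $0<q\le\infty$. The endpoint $q=\infty$ is a theorem of Kayumov and Ponnusamy. More generally, we compute the maximum of the majorant series on this ball for $r\le 1/\sqrt2$. For $2<q<\infty$ we show that the formula fails at every larger radius, and we find the exact exponential rate of its error as $r$ decreases to $1/\sqrt2$.
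\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

For $0<q\le\infty$, let $H^q$ be the Hardy space of the unit disk $\ID$, with $\|\cdot\|_q$ taken with respect to normalized arc length on the unit circle $\IT$. For $f(z)=\sum_{n=0}^\infty a_nz^n$ and $0<r<1$, put
$$M_f(r)=\sum_{n=0}^\infty|a_n|r^n,\qquad B_q(r)=\sup\{M_f(r):\, f\in H^q,\ \|f\|_q\le1\}.$$
In its sharp form, Bohr's theorem \cite{Bohr} says that $B_\infty(r)=1$ exactly when $r\le1/3$. Bombieri \cite{Bom} proved that
\begin{equation}\label{bombieri}
B_\infty(r)=\frac{3-\sqrt{8(1-r^2)}}{r}\quad\mbox{for }\ \frac13\le r\le\frac1{\sqrt2},
\end{equation}
and Bombieri and Bourgain \cite{BB} studied the growth of $B_\infty(r)$ as $r\to1$. A new proof of Bohr's theorem was given recently by Brevig \cite{Bre}.

Given $m,p\in\mathbb N$, consider the functions
\begin{equation}\label{form}
f(z)=\sum_{k=0}^\infty a_{pk+m}z^{pk+m}.
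\end{equation}
Those with $m=1$ are called $p$--symmetric. The Bohr radius of a class is the largest $r$ such that $M_f(r)\le 1$ for all its members. Kayumov and Ponnusamy \cite{KP1} found it for the $p$--symmetric functions with $\|f\|_\infty\le1$. For odd functions it equals $0.789991\ldots$, which answered a question of Ali, Barnard and Solynin \cite{ABS}. In \cite{KP2} the result was extended to $m\le p$.

Much less is known for unbounded functions. If $q<\infty$, then $B_q(r)>1$ for every $r>0$. Nevertheless, B\'en\'eteau, Dahlner and Khavinson \cite{BDK} obtained an exact positive Bohr radius for Hardy space functions vanishing at the origin. This is the case $m=p=1$, in which the radius is $1/\sqrt2$ for all $q\ge2$. B\'en\'eteau and Korenblum \cite{BK} studied the largest value of a single coefficient when $f(0)$ is prescribed. These results lead to the following question.

\begin{prob}\label{prob1}
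For $0<q<\infty$, what is the Bohr radius of the $p$--symmetric functions with $\|f\|_q\le1$?
\end{prob}

We answer it for all $p$ and $q$. For $q\le2$ the answer follows at once from an inequality of Kulikov \cite{Kul}. The difficult range is $2<q<\infty$. There the subordination to a disk automorphism, on which \cite{Bom,KP1,KP2} depend, is not available. We argue by duality instead, and construct a dual function for each choice of the arguments of the coefficients by a fixed point theorem.

To state the answer, we define a number $C_q(r)$ and a function $\Phi_r$ with $\|\Phi_r\|_q=1$. For $0<q\le2$, let
$$C_q(r)=(1-r^2)^{-1/q},\qquad \Phi_r(z)=(1-r^2)^{1/q}(1-rz)^{-2/q}.$$
For $2<q\le\infty$ we write $s=2/q\in[0,1)$ throughout. Given $0\le\alpha\le1$, let
$$h(z)=\frac{1-\alpha z}{1-rz},\qquad \gamma=\|h\|_2=\sqrt{\frac{1-2\alpha r+\alpha^2}{1-r^2}},$$
$$E_\alpha(z)=\gamma^{-s}h(z)^s,\qquad F_\alpha(z)=\frac{\alpha-z}{1-\alpha z}\,E_\alpha(z).$$
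If $2(1-r)\le(1+r)^{1-s}$, as is the case for all $r\ge1/2$, set
\begin{equation}\label{def1}
\alpha=\frac1r\left(1-\Big(\frac{(1-r^2)^{1-s}}2\Big)^{\frac1{2-s}}\right),\qquad \Phi_r=F_\alpha,\qquad C_q(r)=2r\gamma^{2-s}.
\end{equation}
Otherwise let $\alpha$ be the unique root in $(r,1)$ of
\begin{equation}\label{def2}
2(\alpha-r)(1-\alpha r)^{1-s}=\alpha(1-r^2)^{1-s},
\end{equation}
and set $\Phi_r=E_\alpha$ and $C_q(r)=2r\gamma^{2-s}/\alpha$. These functions come from the classical theory of linear extremal problems (see \cite{MR} and \cite[Chapter 8]{Dur}), applied to the functional $2f(0)-f(r)$. We show that they also solve the nonlinear problem. By a rotation of $f$ we mean a function $cf(\zeta z)$ with $|c|=|\zeta|=1$.

\begin{thm}\label{th1}
We have $B_q(r)=C_q(r)$ for $0<r<1$ if $0<q\le2$, and for $0<r\le1/\sqrt2$ if $2<q\le\infty$.

Further, let $m,p\in\mathbb N$, with $m\le p$ if $q>2$. If $f\in H^q$ has the form \eqref{form} and $\|f\|_q\le1$, then
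$$M_f(r)\le1\ \mbox{ for }\ r\le R,$$
where $R$ is the least positive root of $R^mC_q(R^p)=1$. This radius is sharp, and $z^m\Phi_{R^p}(z^p)$ is extremal. For $2<q<\infty$ its rotations are the only extremal functions.
\end{thm}

For $q=\infty$, the expression for $C_q(r)$ in \eqref{def1} reduces to \eqref{bombieri}, and we recover \cite[Theorem 1]{KP1} and its extension in \cite{KP2}. For $q\le2$ the equation is $R^{mq}+R^{2p}=1$. The choice $m=1$ settles Problem \ref{prob1}, and for odd functions the result reads as follows.

\begin{cor}
The Bohr radius of the odd functions in the unit ball of $H^q$ is the positive root of $R^q+R^4=1$ if $q\le2$. If $q>2$, it is $\sqrt r$, where $r$ is the root in $(1/2,1/\sqrt2)$ of
$$4r^3\left(\frac{1-2\alpha r+\alpha^2}{1-r^2}\right)^{2-2/q}=1,$$
with $\alpha$ given by \eqref{def1}.
\end{cor}

For $q=1,2,4,\infty$ the radii are approximately $0.7245$, $0.7862$, $0.7887$ and $0.7900$.

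We can also prescribe $|f(0)|$. Let $q>2$. As $\alpha$ runs over $[0,1]$, the value $F_\alpha(0)$ increases from $0$ to $((1+r)/2)^{1/q}$, and $F_r(0)=r$. Moreover $F_1=E_1$, and for $q<\infty$ the value $E_\alpha(0)$ increases to $1$ as $\alpha$ decreases from $1$ to $r$. So for $0\le a<1$ exactly one of these functions equals $a$ at the origin. We call it $\Phi_{r,a}$.

\begin{thm}\label{th2}
Let $2<q<\infty$, $0<r<1$ and $0\le a<1$. The inequality
\begin{equation}\label{fixed}
M_f(r)\le M_{\Phi_{r,a}}(r)
\end{equation}
holds for all $f\in H^q$ with $\|f\|_q\le1$ and $|f(0)|=a$ if and only if $r\le a$. In that case its right side equals $2a-\Phi_{r,a}(r)$.
\end{thm}

For $q=\infty$, inequality \eqref{fixed} in the range $r\le a$ is due to Bombieri \cite{Bom}, and Brevig \cite{Bre} asks for its exact range. Theorem \ref{th2} answers the corresponding question for each finite $q>2$. Our last result shows that the range in Theorem \ref{th1} is exact as well. Put
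$$d\nu(\theta)=\frac{\sin\pi s}{\pi}\,\theta^{-s}(1-\theta)^{s-1}\,d\theta,\qquad \varphi(\xi)=\int_0^1e^{-\xi\theta}\,d\nu(\theta)\qquad(0<s<1).$$
Then $\varphi$ decreases from $1$ to $0$ on $[0,\infty)$. Let $\xi_q$ be the root of $\varphi(\xi)=s$.

\begin{thm}\label{th3}
Let $2<q<\infty$. Then $B_q(r)>C_q(r)$ for all $1/\sqrt2<r<1$, and for every $m>p$ the Bohr radius of the functions \eqref{form} with $\|f\|_q\le 1$ is smaller than $R$. Moreover,
\begin{equation}\label{rate}
\lim_{r\downarrow1/\sqrt2}\,(2r^2-1)\log_2\big(B_q(r)-C_q(r)\big)=-(2-s)\,\xi_q .
\end{equation}
\end{thm}

In particular, $B_q$ is not real analytic at $1/\sqrt2$. The proofs are given in Section \ref{sec2}. They leave the following question open.

\begin{prob}
Determine $B_q(r)$ for $2<q\le\infty$ and $r>1/\sqrt2$.
\end{prob}

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, and Remarks}\label{sec2}

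We write $\langle f,g\rangle$ for the mean of $f\overline g$ over $\IT$, and $P$ for the orthogonal projection of $L^2(\IT)$ onto $H^2$. We use the elementary fact that $M_{\Lambda\circ V}(r)\le\Lambda(M_V(r))$ when $\Lambda$ has nonnegative Taylor coefficients.

For the first three lemmas, fix $2<q\le\infty$ and $0<r<\alpha\le1$, and let $\Phi$ be either $E_\alpha$ or $F_\alpha$. Put
$$N=\frac{r^2}{1-r^2},\quad \tau=\frac{\alpha-r}{r},\quad V_0(z)=1-h(z)=\tau\sum_{n=1}^\infty r^nz^n,$$
$$x_0=V_0(r)=\tau N\le\frac r{1+r},\qquad y=(1-x_0)^{1-s}=\Big(\frac{1-\alpha r}{1-r^2}\Big)^{1-s}.$$
Let $t=1$ if $\Phi=E_\alpha$, and $t=\alpha(\alpha-r)/(1-\alpha r)$ if $\Phi=F_\alpha$. In the second case
\begin{equation}\label{G0}
t-V_0(z)=\frac{\alpha-r}{1-\alpha r}\cdot\frac{\alpha-z}{1-rz}.
\end{equation}
Thus in both cases $0<t\le1$, the ratio $|t-V_0|/|h|$ is constant on $\IT$, and $\Phi$ is a positive multiple of
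\begin{equation}\label{Phi}
(t-V_0)(1-V_0)^{s-1}=t(1-V_0)^s-(1-t)V_0(1-V_0)^{s-1}.
\end{equation}
The right side shows that all Taylor coefficients of $\Phi$ after the constant one are nonpositive. Finally, define $\lambda>0$ by
\begin{equation}\label{lambda}
\lambda\tau y=t+\tau(1-y).
\end{equation}
Explicitly,
\begin{equation}\label{lambda2}
\lambda+1=\frac{\alpha}{(\alpha-r)y}\ \mbox{ if }\Phi=E_\alpha,\qquad
\lambda+1=\frac1{(1-\alpha r)y}\ \mbox{ if }\Phi=F_\alpha .
\end{equation}

\begin{lem}\label{lem1}
The function $\chi(x)=x(1-x)^{1-s}/(N+x)$ is strictly increasing on $[0,r/(1+r)]$. With $S=x^2/N$, the function
$$\Psi(x)=\frac{(t^2+S)^{1/2}(1+S)^{(1-s)/2}}{t+S}\,\big(\lambda+1-(1-x)^s\big)$$
is nondecreasing on $[0,x_0]$, and strictly increasing there if $s>0$.
\end{lem}

\begin{proof}
The derivative of $x(1-x)/(N+x)$ has the sign of $N-2Nx-x^2$, whose positive zero is $r/(1+r)$. Multiplying by $(1-x)^{-s}$ gives the first assertion. Next,
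$$\Psi(x)=\left(1+\frac{(1-t)^2S}{(t+S)^2}\right)^{1/2}\cdot\frac{\lambda+1-(1-x)^s}{(1+S)^{s/2}}.$$
The first factor is nondecreasing as long as $S\le t$, and for $x\le x_0$ we have
$$S\le\frac{(\alpha-r)^2}{1-r^2}<\frac{\alpha(\alpha-r)}{1-\alpha r}\le t.$$
The derivative of the second factor is a positive multiple of
$$s\big(N+x-(\lambda+1)x(1-x)^{1-s}\big)=s(N+x)\big(1-(\lambda+1)\chi(x)\big).$$
By \eqref{lambda}, $\lambda+1=(tN+x_0)/(x_0y)\le1/\chi(x_0)$. Hence the last bracket is positive for $x<x_0$.
\end{proof}

The next lemma provides the dual function.

\begin{lem}\label{lem2}
Let $g(z)=\lambda-\sum_{n=1}^\infty\varepsilon_nr^nz^n$, where $|\varepsilon_n|=1$. There are a function $V(z)=\sum_{n=1}^\infty v_nz^n$ with $|v_n|\le\tau r^n$ and a number $D\in\mathbb C$ such that
\begin{equation}\label{dual}
P\Big((t-V)\,\overline{(1-V)^{1-s}}\Big)=Dg.
\end{equation}
If all $\varepsilon_n=1$, one may take $V=V_0$ and $D=\tau y$.
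\end{lem}

\begin{proof}
The functions $V$ with $V(0)=0$ and $|v_n|\le\tau r^n$ form a compact convex set $\mathcal K$ in the Banach algebra of absolutely convergent Taylor series. It lies in the closed unit ball, because $\tau r/(1-r)\le1$. The Taylor coefficients of $\Lambda(w)=1-(1-w)^{1-s}$ are nonnegative and have sum $1$. Hence $V\mapsto\Lambda(V)$ is continuous on $\mathcal K$, and $M_{\Lambda(V)}(r)\le\Lambda(x_0)=1-y$. Therefore the numbers $d_n=\langle V,z^n\Lambda(V)\rangle$ satisfy
$$|d_n|\le\tau r^nM_{\Lambda(V)}(r)\le\tau(1-y)r^n\qquad(n\ge0).$$
Put $D=(t+d_0)/\lambda$, so that $|D|\le\tau y$ by \eqref{lambda}. It follows that
$$V\longmapsto\sum_{n=1}^\infty(d_n+D\varepsilon_nr^n)z^n$$
maps $\mathcal K$ continuously into itself. By Schauder's theorem it has a fixed point $V$.

The zeroth Fourier coefficient of $(t-V)(1-\overline{\Lambda(V)})$ is $t+d_0=D\lambda$. For $n\ge1$ its $n$th coefficient is $d_n-v_n=-D\varepsilon_nr^n$. This proves \eqref{dual}. For $V=V_0$ we have $d_n=\tau(1-y)r^n$ and $D=\tau y$, so $V_0$ is a fixed point when all $\varepsilon_n=1$.
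\end{proof}

\begin{lem}\label{lem3}
For every $f(z)=\sum_{n=0}^\infty a_nz^n$ in $H^q$,
\begin{equation}\label{key}
\lambda|a_0|+\sum_{n=1}^\infty|a_n|r^n\le K\|f\|_q,
\end{equation}
where $K=(\lambda+1)r\gamma^{2-s}/\alpha$ if $\Phi=E_\alpha$, and $K=(\lambda+1)r\gamma^{2-s}$ if $\Phi=F_\alpha$. Equality holds for $f=\Phi$. If $q<\infty$ and $\|f\|_q=1$, it holds only for rotations of $\Phi$.
\end{lem}

\begin{proof}
We may assume $a_0\ge0$. Write $a_n=-\varepsilon_n|a_n|$ for $n\ge1$, with $|\varepsilon_n|=1$, and take $g$, $V$ and $D$ from Lemma \ref{lem2}. The left side of \eqref{key} is $\langle f,g\rangle$, and \eqref{dual} gives
\begin{equation}\label{test}
\overline D\,\langle\phi,g\rangle=\big\langle\phi\,(1-V)^{1-s},\,t-V\big\rangle\qquad(\phi\in H^2).
\end{equation}
Let $S=\|V\|_2^2$ and $x=\sqrt{NS}$. The Cauchy--Schwarz inequality and the bounds on $v_n$ give $M_V(r)\le x\le x_0$.

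First take $\phi=(1-V)^s$ in \eqref{test}. The right side becomes $t+S$. Since $1-(1-w)^s$ has nonnegative coefficients, we obtain
\begin{equation}\label{Dbound}
t+S\le|D|\big(\lambda+M_{1-(1-V)^s}(r)\big)\le|D|\big(\lambda+1-(1-x)^s\big).
\end{equation}
Next take $\phi=f$. As $1/q+(1-s)/2=1/2$, H\"older's inequality gives
\begin{equation}\label{holder}
\begin{split}
|D|\,\langle f,g\rangle&\le\|f(1-V)^{1-s}\|_2\,\|t-V\|_2\\
&\le\|f\|_q\,(1+S)^{(1-s)/2}(t^2+S)^{1/2}.
\end{split}
\end{equation}
By \eqref{Dbound}, \eqref{holder} and Lemma \ref{lem1},
$$\langle f,g\rangle\le\Psi(x)\|f\|_q\le\Psi(x_0)\|f\|_q.$$

For $f=\Phi$ we may take $\varepsilon_n=1$, $V=V_0$ and $D=\tau y$. Then $x=x_0$ and \eqref{Dbound} is an equality. So is \eqref{holder}, by \eqref{Phi} and because $|\Phi|=\gamma^{-s}|h|^s$ on $\IT$. Thus $\Phi$ attains the bound
$$\Psi(x_0)=\frac{\gamma^{1-s}\|t-V_0\|_2}{\tau y},$$
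which equals $K$ by \eqref{G0} and \eqref{lambda2}.

Finally, let $s>0$ and $\|f\|_q=1$, and suppose that \eqref{key} is an equality. Then $x=x_0$, and \eqref{Dbound} and \eqref{holder} are equalities. The first of these forces $M_V(r)=x_0$, that is, $|v_n|=\tau r^n$ for all $n$. It also excludes cancellation in the coefficients of
$$1-(1-V)^s=sV+\tfrac12s(1-s)V^2+\cdots.$$
So $v_n$ and $v_1v_{n-1}$ have the same argument for $n\ge2$, and $V(z)=V_0(\zeta z)$ with $|\zeta|=1$. By equality in \eqref{holder}, $f(1-V)^{1-s}$ is a multiple of $t-V$. Hence $f$ is a rotation of $\Phi$.
\end{proof}

The last lemma deals with $\alpha<r$. We shall use Taylor's formula
\begin{equation}\label{taylor}
\begin{split}
|\zeta+w|^k=|\zeta|^k&+k|\zeta|^{k-2}\re(\overline\zeta w)+\frac k2|\zeta|^{k-2}|w|^2\\
&+\frac{k(k-2)}2|\zeta|^{k-4}\big(\re(\overline\zeta w)\big)^2+O(|w|^3),
\end{split}
\end{equation}
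which holds as $w\to0$, uniformly for $\zeta$ in compact subsets of $\mathbb C\setminus\{0\}$.

\begin{lem}\label{lem4}
Let $2<q<\infty$ and $0\le\alpha<r<1$. Put $F=F_\alpha$ and $J=|F|^{q-2}F$ on $\IT$. Then
\begin{equation}\label{PJ}
PJ=\frac{\gamma^{s-2}}r\Big(1-\frac{\sigma}{1-rz}\Big),\quad\mbox{where }\ \sigma=\frac{(1-\alpha r)^{2-s}}{(1-r^2)^{1-s}}.
\end{equation}
Moreover, there is $f\in H^q$ with $\|f\|_q\le1$, $f(0)=F(0)$ and $M_f(r)>M_F(r)$.
\end{lem}

\begin{proof}
On $\IT$ we have
$$J=\frac{|F|^q}{\overline F}=\gamma^{s-2}\,\frac{\alpha-z}{1-rz}\,\overline{h^{1-s}}
=\frac{\gamma^{s-2}}r\Big(1-\frac{1-\alpha r}{1-rz}\Big)\overline{h^{1-s}}.$$
For $\psi\in H^\infty$ one has $P\overline\psi=\overline{\psi(0)}$ and $P(\overline\psi/(1-rz))=\overline{\psi(r)}/(1-rz)$. This gives \eqref{PJ}. In particular, $\langle z^n,J\rangle=-\kappa r^n$ for $n\ge1$, with $\kappa>0$ independent of $n$.

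Write $F(z)=F(0)-\sum_{n\ge1}A_nz^n$. The function $F(z/r)$ is a bounded analytic function times $(1-z)^{-s}$. So it belongs to $H^1$, and $A_n=o(r^n)$. Let $f=F+\eta r^nz^n$. By \eqref{taylor},
$$\|f\|_q^q=1-q\kappa\eta r^{2n}+O(\eta^2r^{2n})$$
uniformly in $n\ge1$. Fix $\eta>0$ so small that this is less than $1$ for all $n$. For large $n$ we then have $M_f(r)-M_F(r)\ge(\eta r^n-2|A_n|)r^n>0$.
\end{proof}

From now on, $r_0=1/\sqrt2$ and $b(z)=(r_0-z)/(1-r_0z)$.

\begin{proof}[Proof of Theorem \ref{th1}]
We first show, in three cases, that $B_q(r)=C_q(r)$ and that $\Phi_r$ is extremal.

\medskip\noindent
{\bf Case 1: $q\le2$.} Kulikov \cite[Section 5]{Kul} proved that for $0<q<2$,
$$\sum_{n=0}^\infty\frac{|a_n|^2}{c_n}\le\|f\|_q^2,\quad\mbox{where }\ c_n=\binom{n+2/q-1}{n}.$$
For $q=2$ this is Parseval's identity. Since $\sum c_nr^{2n}=(1-r^2)^{-2/q}$, the Cauchy--Schwarz inequality gives $M_f(r)\le C_q(r)\|f\|_q$. Equality holds for $\Phi_r$, because $\Phi_r(r)=C_q(r)$.

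\medskip\noindent
{\bf Case 2: $q>2$ and $r<r_0$.} We choose $\Phi$ so that $\lambda=1$. Let $\alpha$ run over $(r,1]$. For $\Phi=F_\alpha$, formula \eqref{lambda2} shows that $\lambda+1$ increases from $1/(1-r^2)<2$ to
$$L=\frac{(1+r)^{1-s}}{1-r}.$$
For $\Phi=E_\alpha$ we have $\lambda+1=1/\chi(x_0)$, which by Lemma \ref{lem1} decreases strictly from $\infty$ to $L$. If $L\ge2$, then $\lambda=1$ for $F_\alpha$ with $\alpha$ as in \eqref{def1}. If $L<2$, then $\lambda=1$ for $E_\alpha$ at exactly one $\alpha\in(r,1)$, and this is equation \eqref{def2}. In both cases Lemma \ref{lem3} applies with $\Phi=\Phi_r$ and $K=C_q(r)$. It also gives uniqueness for $q<\infty$.

\medskip\noindent
{\bf Case 3: $q>2$ and $r=r_0$.} Here $\alpha=r_0$, $\Phi_r=b$ and $C_q(r)=\sqrt2=M_b(r)$. If $\|f\|_q\le1$, then $M_f(r)\le\sqrt2\|f\|_2\le\sqrt2$. In the case of equality, $\|f\|_2=\|f\|_q=1$ and $|a_n|=r_0^{n+1}$. Thus $f$ is inner and $|a_1|=1-|a_0|^2$. By the Schwarz--Pick lemma, $f$ is a rotation of $b$.

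\medskip
Now a function of the form \eqref{form} can be written as $f(z)=z^mg(z^p)$, with $\|g\|_q=\|f\|_q$ and $M_f(r)=r^mM_g(r^p)$. So the Bohr radius is the point where the continuous, strictly increasing function $r^mB_q(r^p)$ equals $1$. If $q\le 2$, this point is $R$ by Case 1. If $q>2$, the value of the function at $r^p=r_0$ is $2^{(p-m)/(2p)}$. For $m\le p$ the point therefore satisfies $r^p\le r_0$, and again it is $R$. The statements about extremal functions follow from those for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $a>r$, then $\Phi=\Phi_{r,a}$ has $\alpha>r$, and Lemma \ref{lem3} gives
$$M_f(r)\le(1-\lambda)a+K=M_\Phi(r).$$
By \eqref{Phi}, this equals $2a-\Phi(r)$. If $a=r$, then $\Phi_{r,a}(z)=(r-z)/(1-rz)$, and $\|f\|_2\le1$ gives
$$M_f(r)\le r+\sqrt{1-r^2}\,\frac{r}{\sqrt{1-r^2}}=2r=M_{\Phi_{r,a}}(r).$$
If $a<r$, then $\Phi_{r,a}=F_\alpha$ with $\alpha<r$, and \eqref{fixed} fails by Lemma \ref{lem4}.
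\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $r>r_0$, take $\alpha$ from \eqref{def1}, and write $B=B_q(r)$ and $C=C_q(r)$. Then $0<\alpha<r$. We use $F$, $J$ and $A_n$ as in Lemma \ref{lem4}. Since $\sigma=1/2$, formula \eqref{PJ} becomes
\begin{equation}\label{PJ2}
PJ=\frac1C\Big(1-\sum_{n=1}^\infty r^nz^n\Big).
\end{equation}
As $\langle F,J\rangle=1$, it follows that $C=2F(0)-F(r)\le M_F(r)$. By Lemma \ref{lem4}, $M_F(r)<B$, and so $C<B$.

If $m>p$, then $r^mC_q(r^p)<1$ whenever $r^p\le r_0$. By \eqref{def1}, this function exceeds $1$ for $r$ near $1$. Hence $R^p>r_0$ and $R^mB_q(R^p)>1$, so the Bohr radius is smaller than $R$.

It remains to prove \eqref{rate}. All limits below are taken as $r\downarrow r_0$. Then $\alpha\to r_0$, $\gamma\to1$ and $C\to\sqrt2$, while $F$ and $J$ tend to $b$ uniformly on $\IT$. By \eqref{def1},
\begin{equation}\label{delta}
\delta:=1-\frac\alpha r=\frac{1-r^2}{r^2}\Big((2-2r^2)^{-\frac1{2-s}}-1\Big)\sim\frac{2r^2-1}{2-s}.
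\end{equation}
Euler's beta integral gives $(1-w)^{s-1}=\int_0^1(1-\theta w)^{-1}d\nu(\theta)$. Taking $w=1-h(z)$ and writing $\rho=r(1-\delta\theta)$, we find
$$F(z)=\gamma^{-s}\int_0^1\frac{\alpha-z}{1-\rho z}\,d\nu(\theta).$$
Consequently
$$\mu_n:=\frac{CA_n}{r^n}=\int_0^1\frac{C(1-\alpha\rho)}{\gamma^s\rho}\,(1-\delta\theta)^n\,d\nu(\theta)>0.$$
The fraction under the integral tends to $1$ uniformly in $\theta$, and therefore
\begin{equation}\label{mu}
\mu_n=\varphi(n\delta)+o(1)\quad\mbox{uniformly in }n\ge1.
\end{equation}

\medskip\noindent
{\bf Lower bound.} Fix $\xi>\xi_q$ and let $n=\lceil\xi/\delta\rceil$, so that $\mu_n\to\varphi(\xi)\in(0,s)$. The function $f=F+2A_nz^n$ differs from $F$ only in the sign of one coefficient, and so $M_f(r)=M_F(r)\ge C$. Since $n\to\infty$, we have $\|\re(\overline bz^n)\|_2^2\to1/2$. Thus \eqref{taylor} and \eqref{PJ2} give
$$\|f\|_q^q=1-\frac{2qA_nr^n}{C}+(q^2+o(1))A_n^2=1-q^2\Big(\frac s{\mu_n}-1+o(1)\Big)A_n^2.$$
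As $B\ge C/\|f\|_q$, there is $c>0$ such that, for $r$ close to $r_0$,
\begin{equation}\label{lower}
B-C\ge c\,r^{2\xi/\delta}.
\end{equation}

\medskip\noindent
{\bf Upper bound.} By normality, there is $f=\sum a_nz^n$ with $\|f\|_q=1$ and $M_f(r)=B$. After a rotation, $a_0\ge0$ and $a_n=-\varepsilon_n|a_n|$ for $n\ge1$, where $|\varepsilon_n|=1$ and $\varepsilon_1=1$. By Case 3 above, $f\to b$ locally uniformly. All coefficients of $b$ after the constant one are negative, so $\varepsilon_n\to1$ for each $n$. Hence
$$u(z)=\sum_{n=2}^\infty u_nz^n:=\frac1C\sum_{n=2}^\infty(1-\varepsilon_n)r^nz^n$$
tends to $0$ uniformly on $\IT$.

Let $\mathcal M=H^2\ominus zb^2H^2$. It consists of the functions $\pi(z)/(1-r_0z)^2$, where $\pi$ is a polynomial of degree at most $2$. Write $u=zb^2v+u^*$ with $v\in H^2$ and $u^*\in\mathcal M$, and put
$$w=u+(1-s)\overline{zv}\quad\mbox{on }\IT.$$
Since $\mathcal M$ has finite dimension and $|v|=|u-u^*|$ on $\IT$, we have $\|w\|_\infty\to0$. Also $\|w\|_2\le2\|u\|_2$.

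Let $q'=2/(2-s)$ be the exponent conjugate to $q$. Then $\|J\|_{q'}=1$ and $|J|^{q'-2}J=F$. By \eqref{PJ2},
$$\frac BC=\langle f,J+w\rangle\le\|J+w\|_{q'}\le1+\frac{\|J+w\|_{q'}^{q'}-1}{q'}.$$
Moreover,
$$2\re\langle w,F\rangle=-\frac2C\sum_{n}A_nr^n(1-\re\varepsilon_n)=-\sum_{n}\mu_n|u_n|^2.$$
Thus \eqref{taylor} with $k=q'$ yields
\begin{equation}\label{second}
0<2\Big(\frac BC-1\Big)\le Q-\sum_{n}\mu_n|u_n|^2+o(\|u\|_2^2),
\end{equation}
where $Q=\|w\|_2^2-(2-q')\|\re(\overline bw)\|_2^2$. In particular, $u\ne0$.

To compute $Q$, put $Y=zbv$, so that $\overline bw=Y+(1-s)\overline Y+\overline bu^*$. The functions $Y$, $\overline Y$ and $\overline bu^*$ are pairwise orthogonal. Since
$$1+(1-s)^2-\tfrac12(2-q')(2-s)^2=s$$
and $\|Y\|_2^2=\|u\|_2^2-\|u^*\|_2^2$, we obtain
\begin{equation}\label{Q}
Q=s\|u\|_2^2+(1-s)\|u^*\|_2^2-(2-q')\|\re(\overline bu^*)\|_2^2.
\end{equation}

Fix $0<\xi<\xi_q$, so that $\varphi(\xi)>s$. We claim that
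\begin{equation}\label{tail}
\|u\|_2^2=O\Big(\sum_{n>\xi/\delta}|u_n|^2\Big).
\end{equation}
If not, there is a sequence of radii along which the sum on the right is $o(\|u\|_2^2)$ and $u/\|u\|_2$ converges weakly to some $U\in z^2H^2$ with $\|U\|_2\le1$. Then $u^*/\|u\|_2$ converges in norm to the projection $U^*$ of $U$ onto $\mathcal M$. By \eqref{mu}, $\mu_n\to1$ for each fixed $n$, and $\mu_n\ge\varphi(\xi)-o(1)$ for $n\le\xi/\delta$. Hence, along the sequence,
$$\liminf\frac{\sum_n\mu_n|u_n|^2}{\|u\|_2^2}\ge\|U\|_2^2+\varphi(\xi)(1-\|U\|_2^2).$$
Dividing \eqref{second} by $\|u\|_2^2$ and using \eqref{Q}, we get in the limit
$$(\varphi(\xi)-s)(1-\|U\|_2^2)+(1-s)\|U-U^*\|_2^2+(2-q')\|\re(\overline bU^*)\|_2^2\le0.$$
All three terms are nonnegative, so they vanish. The first two show that $U$ is a unit vector in $\mathcal M\cap z^2H^2$, that is, $U=cz^2/(1-r_0z)^2$ with $c\ne0$. But then $\overline bU=-cz/|1-r_0z|^2$ on $\IT$, and the third term is positive. This contradiction proves \eqref{tail}.

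Since $|u_n|\le2r^n/C$, relations \eqref{second} and \eqref{tail} give
\begin{equation}\label{upper}
B-C=O(\|u\|_2^2)=O\big(r^{2\xi/\delta}\big).
\end{equation}
By \eqref{delta}, $(2r^2-1)\log_2r^{2\xi/\delta}\to-(2-s)\xi$. Letting $\xi\downarrow\xi_q$ in \eqref{lower} and $\xi\uparrow\xi_q$ in \eqref{upper}, we obtain \eqref{rate}.
\end{proof}

\begin{remark}
Lemma \ref{lem3} includes $q=\infty$, and so it proves the theorems of Bohr, of Bombieri, and of Kayumov and Ponnusamy without subordination. Lemma \ref{lem4}, on the other hand, uses the smoothness of the $H^q$ norm, and its last assertion is false for $q=\infty$. Indeed, for bounded functions \eqref{fixed} holds for every $a$ when $r\le1/3$; see \cite{BD,Bre}.
\end{remark}

\begin{remark}
Let $2<q<\infty$ and $m>p$. Since $B_q\le B_2$, the Bohr radius is at least the positive root of $r^{2m}+r^{2p}=1$. By Theorem \ref{th3} it is less than $R$. We have not determined its exact value in this range.
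\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} R. M. Ali, R. W. Barnard and A. Yu. Solynin, A note on Bohr's phenomenon for power series, \emph{J. Math. Anal. Appl.} \textbf{449} (2017), 154--167.

\bibitem{BDK} C. B\'en\'eteau, A. Dahlner and D. Khavinson, Remarks on the Bohr phenomenon, \emph{Comput. Methods Funct. Theory} \textbf{4} (2004), 1--19.

\bibitem{BK} C. B\'en\'eteau and B. Korenblum, Some coefficient estimates for $H^p$ functions, \emph{Contemp. Math.} \textbf{364} (2004), 5--14.

\bibitem{BD} B. Bhowmik and N. Das, Bohr phenomenon for subordinating families of certain univalent functions, \emph{J. Math. Anal. Appl.} \textbf{462} (2018), 1087--1098.

\bibitem{Bohr} H. Bohr, A theorem concerning power series, \emph{Proc. London Math. Soc.} (2) \textbf{13} (1914), 1--5.

\bibitem{Bom} E. Bombieri, Sopra un teorema di H. Bohr e G. Ricci sulle funzioni maggioranti delle serie di potenze, \emph{Boll. Un. Mat. Ital.} (3) \textbf{17} (1962), 276--282.

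\bibitem{BB} E. Bombieri and J. Bourgain, A remark on Bohr's inequality, \emph{Int. Math. Res. Not.} (2004), no. 80, 4307--4330.

\bibitem{Bre} O. F. Brevig, A bootstrap proof of Bohr's theorem, arXiv:2609.26850.

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{KP1} I. R. Kayumov and S. Ponnusamy, Bohr inequality for odd analytic functions, \emph{Comput. Methods Funct. Theory} \textbf{17} (2017), 679--688; arXiv:1701.03884.

\bibitem{KP2} I. R. Kayumov and S. Ponnusamy, Bohr's inequality for analytic functions $\sum_kb_kz^{kp+m}$ and harmonic functions, arXiv:1708.05578.

\bibitem{Kul} A. Kulikov, Functionals with extrema at reproducing kernels, \emph{Geom. Funct. Anal.} \textbf{32} (2022), 938--949.

\bibitem{MR} A. J. Macintyre and W. W. Rogosinski, Extremum problems in the theory of analytic functions, \emph{Acta Math.} \textbf{82} (1950), 275--325.

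\end{thebibliography}

\end{document}
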